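\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\Z{\mathbb Z}
\def\Zh{\widehat{\mathbb Z}}
\def\V{\mathcal V}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\ord{\operatorname{ord}}

\begin{document}

\title{The optimal modulus for volumes of simplices in dense sets of lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E\subset\Z^d$ have upper Banach density $\delta>0$. Bj\"orklund and Fish proved that the normalized volumes of the simplices with vertices in $E$ include all multiples of some positive integer $k$. We show that, in every sufficiently large dimension, one can take $k\le C_{d,\epsilon}\,\delta^{-1-\epsilon}$. The exponent $1$ is best possible. We also obtain a bound polynomial in $1/\delta$ for every $d\ge3$, and give applications to colorings and to finite rings.
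\end{abstract}

\maketitle

\section{Introduction}

A basic theme of geometric Ramsey theory is that a dense set realizes every value of a geometric quantity, once the obvious obstructions are excluded. Furstenberg, Katznelson and Weiss \cite{FKW90} proved that a planar set of positive upper density determines all large distances. Graham \cite{G80} proved that in every finite coloring of $\mathbb R^d$ some color class contains simplices of every volume.

In the integer lattice there are congruence obstructions as well. For example, Magyar \cite{M08} showed that the squared distances in a dense subset of $\Z^d$, $d\ge5$, include all large multiples of some modulus. It is then natural to ask how large the modulus has to be. (Below, $X\lesssim Y$ means $X\le CY$, where $C$ may depend on the dimension and on the parameters $\epsilon,\eta$, but never on the set or its density.)

We study this question for volumes. For $E\subset\Z^d$, let $d^*(E)$ denote the upper Banach density, and put
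$$\V(E)=\{\det(x_1-x_0,\dots,x_d-x_0): x_0,\dots,x_d\in E\}.$$
Let $k_d(\delta)$ be the least $K$ such that every $E$ with $d^*(E)\ge\delta$ satisfies $k\Z\subset\V(E)$ for some $1\le k\le K$. The sets $q\Z\times\Z^{d-1}$ show that
\begin{equation}\label{lower}
k_d(\delta)\ge\lfloor 1/\delta\rfloor.
\end{equation}

Bj\"orklund and Fish \cite{BF24} proved that $\V(E)$ contains a nonzero subgroup whenever $d^*(E)>0$. Fish and Skinner made this uniform.

\begin{theorem}\cite{FS24}\label{known}
For $d\ge2$ and $\delta>0$, one has $k_d(\delta)<\infty$.
\end{theorem}

Their proof iterates a step which may multiply the modulus by a large factorial, and it does not give a polynomial bound. See \cite{BCF25,CS26} for related extensions. Our two main results are as follows. The first shows that the example behind (\ref{lower}) has the correct exponent in high dimensions.

\begin{theorem}\label{sharp}
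There is an absolute constant $d_0$ such that, for all $d\ge d_0$ and $\epsilon>0$,
$$k_d(\delta)\lesssim\delta^{-1-\epsilon}.$$
\end{theorem}

\begin{theorem}\label{poly}
For every $d\ge3$ there is $C=C(d)$ such that $k_d(\delta)\le\delta^{-C}$.
\end{theorem}

Both theorems reduce to a problem on the compact group $G=\Zh^d$, where $\Zh=\prod_p\Z_p$. Haar measures are normalized to have mass one. For an ergodic action $T$ of $\Z^d$ on a probability space $(X,\nu)$ and a set $B\subset X$, let
$$\V(B)=\{\det(v_1,\dots,v_d):\nu(B\cap T^{-v_1}B\cap\dots\cap T^{-v_d}B)>0\}.$$
By the ergodic form of Furstenberg's correspondence principle (see \cite{FS24}), each $E$ of positive density has such a system with $\nu(B)=d^*(E)$ and $\V(B)\subset\V(E)$. The rational Kronecker factor of the system is a rotation on a quotient of $G$. Let $f$ be the conditional expectation of $1_B$ on this factor, regarded as a Borel function $f:G\to[0,1]$. Thus $\int f=\nu(B)$.

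The \emph{content} $c(M)$ of a matrix or vector $M$ over $\Zh$ is the largest integer dividing all its maximal minors, or $\infty$ if there is no largest one. A vector is \emph{primitive} if its content is $1$. For $v=(v_1,\dots,v_{d-1})\in G^{d-1}$, define the wedge product $w=w(v)\in G$ by
$$\det(v_1,\dots,v_{d-1},u)=w\cdot u.$$
If $c(v)<\infty$, then $w=c(v)\xi$ with $\xi=\xi(v)$ primitive. Let $Rf(\xi,h)$ be the average of $f$ over the hyperplane $\{y:\xi\cdot y=h\}$. For integers $m\ge1$ and $s$, put
$$\Lambda(m,s)=\iint_{c(v)=m}f(x)\prod_{i=1}^{d-1}f(x+v_i)\;Rf(\xi,\xi\cdot x+s)\,dx\,dv.$$

\begin{theorem}\label{transfer}
If $\Lambda(m,s)>0$, then $ms\in\V(B)$.
\end{theorem}

Writing a determinant as a dot product with a wedge product, and then estimating the distribution of the wedge, is a device used in Euclidean space by Greenleaf, Iosevich and Mourgoglou \cite{GIM11}; see Vinh \cite{V09} for volumes over finite fields. Our use of spectral measures follows \cite{BF24}, and passing to ergodic components of sublattices follows \cite{BuF21,FS24}. We choose the component by maximizing its density divided by a power of the index, much as one passes to a spread subfamily in \cite{ALWZ21}.

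The main point in Theorem \ref{sharp} is that this choice can be made at almost no loss if one asks only for very weak non-concentration. An entropy argument shows that this is enough to find $d-5$ vertices which span a flat of small content, along which the set has a much denser projection.

\begin{remark}
We do not know whether $k_2(\delta)$ is polynomially bounded, whether the exponent $1$ is correct for $3\le d<d_0$, or whether the $\epsilon$ can be removed. We have made no attempt to optimize $d_0$.
\end{remark}

\section{Proof of Theorem \ref{transfer}}

We begin with an estimate that will be used throughout. If $M$ is a Haar random $a\times b$ matrix over $\Zh$, with $a\ne b$ and $a,b\le d$, then
\begin{equation}\label{haar}
\P\big(m\mid c(M)\big)\lesssim m^{-3/2},\qquad m\ge1.
\end{equation}
To see this, transpose so that $a<b$. The $p$-adic valuation of $c(M)$ is
\begin{equation}\label{valuations}
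e_1+\dots+e_a,
\end{equation}
where $e_i$ is the valuation of the $i$th row in the quotient of $\Z_p^b$ by the saturated span of the earlier rows. This quotient has rank at least $2$. Hence, given the earlier rows, $e_i\ge e$ has probability at most $p^{-2e}$. It follows that $\P(p^e\mid c(M))\le(e+1)^ap^{-2e}$, and (\ref{haar}) follows by multiplying over primes. In particular, $c(M)$ is almost surely finite.

For a function $g$ on $\Zh^r$, let $g_q$ be its average over the cosets of $q\Zh^r$. Write $\phi=1_B$, and let $\phi_Q$ be the projection of $\phi$ onto the $Q\Z^d$-invariant functions, so that $\phi_Q$ corresponds to $f_Q$.

Suppose that $v\in(\Z^d)^{d-1}$ has content $m$. Choose $u\in\Z^d$ with $\xi\cdot u=s$, and let $P_\xi$ be the projection onto the functions invariant under $\xi^\perp\cap\Z^d$. Define
$$J(v)=\int\phi\cdot\prod_{i=1}^{d-1}T^{v_i}\phi\cdot T^uP_\xi\phi\;d\nu,$$
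and put $J(v)=0$ if $c(v)\neq m$. If $J(v)>0$, the mean ergodic theorem gives $u'\in u+\xi^\perp$ such that the integral remains positive with $T^{u'}\phi$ as its last factor. Since $\det(v,u')=ms$, it suffices to show that the averages of $J$ over large cubes converge to $\Lambda(m,s)$.

Let $Q$ and $Q'$ be large factorials with $mQ\mid Q'$. We make three replacements.

First, replace $P_\xi\phi$ by $P_\xi\phi_Q$. If $\sigma$ is the spectral measure of $\phi$ on $\mathbb R^d/\Z^d$, then, as $v_1\in\xi^\perp$,
$$\|P_\xi(\phi-\phi_Q)\|_2^2\le\sigma\{\theta:\theta\cdot v_1=0,\ Q\theta\ne0\}.$$
The average of the right side over $v_1$ tends to
$$\sum_{\theta\text{ rational},\ Q\theta\ne0}\frac{\sigma(\{\theta\})}{\ord\theta}\le\|f-f_Q\|_2^2.$$
The new last factor corresponds to $x\mapsto Rf_Q(\xi,\xi\cdot x+s)$. It depends only on $\xi$ modulo $Q$, and makes sense whenever $\xi$ is primitive modulo $Q$.

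Second, replace the condition $c(v)=m$ by $\gcd(w,Q')=m$, which still makes $\xi=w/m$ primitive modulo $Q$. If $Q'=N!$, the two conditions differ only when $w$ is divisible by a prime exceeding $N/m$. Ekedahl's sieve \cite{E91} states that, if integer polynomials have a common zero locus of codimension at least two, then the upper density of the points at which they are all divisible by some prime $p>N$ tends to $0$ as $N\to\infty$. It applies to the coordinates of $w$. So the error in this step tends to $0$ as $Q'\to\infty$.

Third, the condition on $v$ and the last factor now depend only on $v$ modulo $Q'$. Averaging each $v_i$ over a residue class, and using the mean ergodic theorem, replaces the remaining copies of $\phi$ by $\phi_{Q'}$.

What results is the integral defining $\Lambda(m,s)$, with the relaxed condition on $v$, with $f_{Q'}$ in the first $d$ factors, and with $f_Q$ in the last. For fixed $\xi$, the operator $R$ is a contraction on $L^2$. Letting $Q'\to\infty$ and then $Q\to\infty$ therefore gives $\Lambda(m,s)$, and completes the proof of Theorem \ref{transfer}.

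\section{Proof of Theorem \ref{poly}}

We shall use the following standard facts about components. Let $\Gamma\subset\Z^d$ have index $n$, and let $\nu'$ be a $\Gamma$-ergodic component of $\nu$. Identifying $\Gamma$ with $\Z^d$ gives a new ergodic system, whose volume set $\V'$ satisfies $n\V'\subset\V(B)$. The components of the new system are also components of the old one. Finally, the numbers $\nu'(B)$ are the averages of $f$ over the cosets of the closure of $\Gamma$ in $G$.

Call a bounded Borel function $g\ge0$ on $\Zh^r$ \emph{$\beta$-flat} if $\int g=1$ and $g_q\le q^\beta$ for all $q$. Translates of $\beta$-flat functions are $\beta$-flat, as are their push-forwards under surjective homomorphisms $\Zh^r\to\Zh^{r'}$.

Let $g^{[q]}$ be the part of the Fourier series of $g$ whose frequencies $\theta\in\mathbb Q^r/\Z^r$ have order exactly $q$. For $\beta$-flat $g$ and $q\ge2$,
\begin{equation}\label{mass}
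\|g^{[q]}\|_2^2\le\|g_q-1\|_2^2\le q^\beta-1.
\end{equation}
For primitive $\xi$ one has, in $L^2(dh)$,
\begin{equation}\label{slice}
Rg(\xi,h)=\sum_{a\in\mathbb Q/\Z}\widehat g(a\xi)e^{2\pi iah},
\end{equation}
and $a\xi$ has the same order as $a$. The wedge $w$ of $r-1$ Haar random vectors, conditioned to be primitive modulo $q$, is uniform among the primitive vectors modulo $q$, by $SL_r$ invariance. Thus, for each $\theta$ of order $q$,
\begin{equation}\label{direction}
\P(w\text{ is primitive mod }q,\ \theta=aw\text{ for some $a$ of order }q)
\le q^{1-r}\prod_{p\mid q}\frac{1-p^{-1}}{1-p^{-r}}\le q^{1-r}.
\end{equation}

\begin{lemma}\label{primitive}
Let $r\ge2$, and let $\beta$ be sufficiently small in terms of $r$. If $r-1$ vectors in $\Zh^r$ are chosen independently with a $\beta$-flat density, then their wedge is primitive with probability at least $1/4$.
\end{lemma}

\begin{proof}
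An event depending only on residues modulo $q$ has probability at most $q^{r\beta}$ times its Haar probability. Assume that $r\beta\le1/4$. By (\ref{haar}), we can fix $p_0=p_0(r)$ so that the wedge is divisible by some prime $p>p_0$ with probability at most $1/10$.

Let $Q$ be the product of the primes up to $p_0$. The Haar probability that the wedge is primitive modulo $Q$ is at least $\prod_{j\ge2}\zeta(j)^{-1}>2/5$. So the total probability of failure is at most $\frac35Q^{r\beta}+\frac1{10}$, which is less than $3/4$ for small $\beta$.
\end{proof}

Now let $d\ge3$ and $\nu(B)\ge\delta$. Choose $n$ and an $n\Z^d$-ergodic component $\nu'$ so as to maximize $\nu'(B)n^{-\beta}$. Comparison with $n=1$ gives $n\le\delta^{-1/\beta}$. In the new system, $g=f/\int f$ is $\beta$-flat, by maximality. We show that, if $\beta=\beta(d)$ is small, this system has $\Lambda(1,s)>0$ for every $s\in\Z$. By Theorem \ref{transfer}, the original volume set then contains $n^d\Z$, which proves Theorem \ref{poly} with $C=d/\beta$.

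Let $x_0,\dots,x_{d-1}$ be independent and Haar distributed, and put $v_i=x_i-x_0$. Expanding the last factor of $\Lambda(1,s)$ in $L^2$, we find that $\Lambda(1,s)$ is a positive multiple of $\sum_{q\ge1}I_q$, where
$$I_q=\E\Big[1_{c(v)=1}\prod_{i=0}^{d-1}g(x_i)\,H_q\Big],\qquad H_q=Rg^{[q]}(w,w\cdot x_0+s).$$
Conditioning on $x_0$ and applying Lemma \ref{primitive} gives $I_1\ge1/4$. The function $H_q$ depends only on residues modulo $q$. Let $\chi_q$ be the indicator of the event that $w$ is primitive modulo $q$.

\begin{lemma}\label{shear}
If $F_0,\dots,F_{d-1}$ are functions on $(\Z/q\Z)^d$ bounded by $1$, then
$$\Big|\E\Big[\chi_q\prod_iF_i(x_i)\,H_q\Big]\Big|\lesssim q^{-\frac{d-1}2-\frac1{3d}}\,\|g^{[q]}\|_2.$$
\end{lemma}

\begin{proof}
By Parseval's identity in $x_0$, with $v$ fixed, and (\ref{direction}),
\begin{equation}\label{Hq}
\E\big[\chi_q|H_q|^2\big]\le q^{1-d}\|g^{[q]}\|_2^2.
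\end{equation}
Expand $F_i=\sum_{n_i\mid q}F_i^{[n_i]}$. By M\"obius inversion, each summand is bounded by the divisor function $\tau(q)$. For fixed $v$, the frequencies of $H_q$ in $x_0$ have order $q$. Hence a term of the expansion vanishes unless $q$ divides the least common multiple of the $n_i$. In a nonzero term, some $n_i$ is therefore at least $q^{1/d}$.

Since $d\ge3$, we can pick two further indices $j,l$. For $a\in\Z/q\Z$, the shear $x_i\mapsto x_i+a(x_j-x_l)$ preserves the uniform measure, the wedge $w$, and $w\cdot x_0$. So we may replace $F_i^{[n_i]}(x_i)$ by its average over these shears. This average retains just the frequencies $\theta$ with $\theta\cdot(x_j-x_l)=0$, and so its mean square is
$$n_i^{-1}\|F_i^{[n_i]}\|_2^2\le q^{-1/d}.$$
Apply the Cauchy--Schwarz inequality with (\ref{Hq}), and sum the $\tau(q)^d$ terms. The lemma follows from the divisor bound.
\end{proof}

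To apply the lemma, write
$$1_{c(v)=1}=\chi_q\sum_{m\mid c(v),\ (m,q)=1}\mu(m),$$
where $\mu$ is the M\"obius function. By (\ref{haar}), the sum may be taken outside the expectation. In the $m$th term we may replace $g(x_i)$ by $g_{qm}(x_i)\le(qm)^\beta$. Fix the residues modulo $m$, which are independent of the residues modulo $q$. Lemma \ref{shear}, (\ref{haar}) and (\ref{mass}) then give, for $q\ge2$,
$$|I_q|\lesssim\sum_mm^{-3/2}(qm)^{d\beta}q^{-1-\frac1{3d}}(q^\beta-1)^{1/2}
\lesssim q^{-1-\frac1{4d}}(q^\beta-1)^{1/2},$$
uniformly for $\beta\le1/(12d^2)$. The sum of the right side over $q\ge2$ tends to $0$ with $\beta$, by dominated convergence. For small $\beta$ we conclude that $\sum_qI_q>0$, which finishes the proof of Theorem \ref{poly}.

\section{Proof of Theorem \ref{sharp}}

We first solve a pinned problem in a fixed dimension, with a poor exponent. We then project to that dimension in a way that makes the poor exponent harmless.

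\begin{lemma}\label{five}
There is an absolute $\beta>0$ with the following property. If $g$ is $\beta$-flat on $\Zh^5$, then there is a set of positive measure of quadruples in $\{g>0\}$ whose wedge $\zeta$ is primitive and satisfies $Rg(\zeta,h)\ge1/2$ for almost every $h$.
\end{lemma}

\begin{proof}
Choose the four vectors independently with density $g$. Let
$$S_q=\sum_{\ord a=q}|\widehat g(a\zeta)|$$
if $\zeta$ is primitive modulo $q$, and let $S_q=0$ otherwise. This depends only on residues modulo $q$. By (\ref{direction}), the Cauchy--Schwarz inequality and (\ref{mass}), for $q\ge2$,
$$\E S_q\le q^{4\beta-4}\sum_{\ord\theta=q}|\widehat g(\theta)|\le q^{4\beta-3/2}(q^\beta-1)^{1/2}.$$
For small $\beta$, Markov's inequality gives $\P(\sum_{q\ge2}S_q>1/2)<1/4$. The conclusion follows from Lemma \ref{primitive} and (\ref{slice}).
\end{proof}

\begin{lemma}\label{six}
There is an absolute constant $C_0$ such that, for every Borel set $A\subset\Zh^6$ with $|A|>0$, the following holds for a set of positive measure of $(y_0,\dots,y_4)\in A^5$. The wedge of these vectors is $m\zeta$ with $\zeta$ primitive, and there is an integer $n\ge1$ such that
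$$mn\lesssim|A|^{-C_0},\qquad R1_A(\zeta,h)>0\ \text{ for almost every }h\in n\Zh.$$
\end{lemma}

\begin{proof}
Take $\beta$ from Lemma \ref{five}. Choose a coset $a+n\Zh^6$ which maximizes the relative density of $A$ in it, multiplied by $n^{-\beta}$. Then $n\le|A|^{-1/\beta}$, and the normalized indicator $g$ of $A'=\{z:a+nz\in A\}$ is $\beta$-flat.

The part of $A$ in this coset has measure at least $n^{-6}|A|$. By (\ref{haar}), it has a subset of positive measure consisting of vectors $y_0=a+nz_0$ with
$$c(y_0)\lesssim(n^6/|A|)^2.$$
Fix such a vector, and let $\pi:\Zh^6\to\Zh^5$ be a surjection whose kernel is generated by $y_0/c(y_0)$. Then
\begin{equation}\label{rescale}
\pi(a+nz)=n\,\pi(z-z_0).
\end{equation}
The push-forward of $g$ under $z\mapsto\pi(z-z_0)$ is $\beta$-flat. Apply Lemma \ref{five} to it, lift the resulting quadruples to $z_1,\dots,z_4\in A'$, and put $y_i=a+nz_i$. These lifts form a set of positive measure.

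Let $\zeta'$ be the wedge of the vectors $\pi(z_i-z_0)$. By (\ref{rescale}), the linear form $\det(y_0,\dots,y_4,\cdot)$ is a unit multiple of $c(y_0)n^4\,\zeta'\cdot\pi(\cdot)$. By (\ref{rescale}) again, for almost every $h\in\Zh$ the hyperplane $\{\zeta'\cdot\pi(y)=nh\}$ meets $A$ in positive relative measure. Finally,
$$mn=c(y_0)n^5\lesssim|A|^{-2-17/\beta}.\qedhere$$
\end{proof}

For a probability density $g$ on a compact group, put $D(g)=\int g\log g$. We use three standard properties of relative entropy.
\begin{itemize}
\item[(i)] The set $\{g>0\}$ has measure at least $e^{-D(g)}$.
\item[(ii)] On a product of groups, $D(g)$ is at least the sum of the values of $D$ on the marginals.
\item[(iii)] A continuous homomorphism whose image has index $I$ sends $g$ to a density with $D\le D(g)+\log I$.
\end{itemize}

Call $g$ \emph{$\eta$-spread} if, for every $n$, it gives mass at most $n^{-\eta}$ to each coset of an open subgroup of index $n$. This property is preserved by surjective homomorphisms.

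\begin{lemma}\label{content}
Let $\eta,\gamma>0$, and let $1\le j,r\le d$ with $j\ne r$. Choose $x_0,\dots,x_j\in\Zh^r$ independently with an $\eta$-spread density $g$, and let $c$ be the content of the matrix with rows $x_i-x_0$. Then
$$\E\log c\le\gamma D(g)+O_{d,\eta,\gamma}(1).$$
\end{lemma}

\begin{proof}
Note that $c$ is a symmetric function of the $j+1$ points. We claim that, for every fixed $x_0$,
\begin{equation}\label{weak}
\P(p^e\mid c)\le d\,p^{-e\eta/d}.
\end{equation}
Indeed, $c$ divides the content of the first $\min(j,r)$ rows. So if $p^e\mid c$, one of the valuations in (\ref{valuations}) for these rows is at least $u=\lceil e/d\rceil$. Consider the first such row. The corresponding point lies in a coset of a subgroup of index $p^u$, determined by the earlier points. This has probability at most $p^{-u\eta}$, which proves (\ref{weak}).

Put $\kappa=1/(4d+4)$. Call a point $x$ \emph{heavy} if $g_{p^e}(x)>p^{e\kappa}$, and let $\theta_{p,e}$ be the $g$-mass of the heavy points. If none of $x_0,\dots,x_j$ is heavy, their joint density modulo $p^e$ is at most $p^{e/4}$, and we use (\ref{haar}). If one of them is heavy, we condition on it and use symmetry and (\ref{weak}). This gives
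\begin{equation}\label{split}
\P(p^e\mid c)\lesssim p^{-5e/4}+\theta_{p,e}\,p^{-e\eta/d}.
\end{equation}

Let $D_p$ be the value of $D$ on the marginal of $g$ on $\Z_p^r$. By (ii), $\sum_pD_p\le D(g)$. Since $t\log t-t+1\ge0$ for $t\ge0$,
$$D_p\ge\int\big(g_{p^e}\log g_{p^e}-g_{p^e}+1\big)\ge\theta_{p,e}(e\kappa\log p-1).$$
Thus $\theta_{p,e}\log p\lesssim D_p$ for all sufficiently large $p$. Fix a large $p_0$. Using (\ref{weak}) for $p\le p_0$ and (\ref{split}) for $p>p_0$, we obtain
$$\E\log c=\sum_p\sum_{e\ge1}\P(p^e\mid c)\log p\le O_{d,\eta,p_0}(1)+O_{d,\eta}\big(p_0^{-\eta/d}\big)D(g).$$
The lemma follows on taking $p_0$ large enough.
\end{proof}

We now prove Theorem \ref{sharp}. Let $\nu(B)\ge\delta$, and define $\eta$ by $(1-\eta)(1+\epsilon)=1$. Among all finite index subgroups $\Gamma\subset\Z^d$ and their ergodic components $\nu'$, maximize
$$\nu'(B)\,[\Z^d:\Gamma]^{-(1-\eta)}.$$
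Write $n_1=[\Z^d:\Gamma]$ and $\delta_1=\nu'(B)$. Comparison with $\Gamma=\Z^d$ gives $n_1\le(\delta_1/\delta)^{1+\epsilon}$.

Pass to this component. By maximality, $g=f/\delta_1$ is $\eta$-spread. Also $D(g)\le L:=\log(1/\delta_1)$. It suffices to show that the new volume set contains $k\Z$ for some $k\lesssim1/\delta_1$, because then
$$n_1k\lesssim\delta_1^{\epsilon}\,\delta^{-1-\epsilon}\le\delta^{-1-\epsilon}.$$

Put $j=d-6$, and choose $x_0,\dots,x_j$ independently with density $g$. Let $c$ be the content of their differences, which is almost surely finite. Let $V$ be the saturated span of the differences, and let $\pi:G\to\Zh^6$ be a surjection with kernel $V$. Write $D_V=D(\pi_*g)$, which does not depend on the choice of $\pi$.

\begin{lemma}\label{projection}
Let $\ell=\lfloor d/12\rfloor\ge1$. For every $\gamma>0$,
$$\E D_V\le(1/\ell+\gamma)L+O_{d,\eta,\gamma}(1).$$
\end{lemma}

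\begin{proof}
Take independent copies $V_1,\dots,V_\ell$ of $V$, with projections $\pi_1,\dots,\pi_\ell$. Put $W_0=G$ and $W_i=V_1\cap\dots\cap V_i$. The image of $(\pi_1,\dots,\pi_\ell):G\to\Zh^{6\ell}$ has index $\prod_iN_i$, where
$$N_i=[\Zh^6:\pi_i(W_{i-1})]=[G:V_i+W_{i-1}].$$
We have $N_1=1$. Let $i\ge2$, and condition on $V_1,\dots,V_{i-1}$. By induction, $G/W_{i-1}$ is almost surely isomorphic to an open subgroup of $\Zh^{6(i-1)}$, and hence to $\Zh^{6(i-1)}$ itself.

Since $6(i-1)<j$, the images in $G/W_{i-1}$ of the $j$ differences defining $V_i$ generate a subgroup whose index equals their content. So $N_i$ is at most this content. The push-forward of $g$ to $G/W_{i-1}$ is $\eta$-spread and has $D\le L$. Lemma \ref{content} therefore gives $\E\log N_i\le\gamma L+O(1)$, and in particular $N_i$ is almost surely finite.

By (ii) and (iii),
$$\sum_{i=1}^\ell D_{V_i}\le L+\sum_{i=1}^\ell\log N_i.$$
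Take expectations and divide by $\ell$.
\end{proof}

Choose $d_0$ so that $\ell\ge2C_0$ for $d\ge d_0$, and take $\gamma=1/(2C_0+2)$. Lemmas \ref{content} and \ref{projection} give
$$\E\big[\log c+C_0D_V\big]\le L+O_{d,\eta}(1).$$
Hence, with positive probability,
\begin{equation}\label{goodflat}
c\,e^{C_0D_V}\lesssim1/\delta_1.
\end{equation}
Fix $x_0,\dots,x_j\in\{f>0\}$ satisfying (\ref{goodflat}), and put
$$A=\{y\in\Zh^6:(\pi_*g)(\pi x_0+y)>0\}.$$
By (i), $|A|\ge e^{-D_V}$. Apply Lemma \ref{six} to $A$, and lift $y_0,\dots,y_4$ to points $x_{j+1},\dots,x_{d-1}\in\{f>0\}$ with $\pi(x_{j+1+i}-x_0)=y_i$. These lifts form a set of positive measure.

Let $v_i=x_i-x_0$. In a basis of $G$ extending a basis of $V$, the determinant $\det(v,\cdot)$ is block triangular. It is therefore a unit multiple of $cm\,\zeta\cdot\pi(\cdot)$, where $m,\zeta,n$ are as in Lemma \ref{six}. Thus $c(v)=cm$, we have $cmn\lesssim1/\delta_1$ by (\ref{goodflat}), and
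\begin{equation}\label{full}
Rf(\xi,\xi\cdot x_0+h)>0\quad\text{for almost every }h\in n\Zh.
\end{equation}

By Fubini's theorem and countable additivity, there are now fixed integers $m',n$ with $m'n\lesssim1/\delta_1$, and a set $\Omega$ of positive measure of pairs $(x_0,v)$, on which $c(v)=m'$, all of $f(x_0),\dots,f(x_{d-1})$ are positive, and (\ref{full}) holds.

Let $s\in n\Z$, and fix $v$. If $(x_0,v)\in\Omega$, then $\xi\cdot x_0+s$ lies in a coset of $n\Zh$ on which $Rf(\xi,\cdot)$ is positive almost everywhere. There are finitely many cosets, and the map $x_0\mapsto\xi\cdot x_0+s$ sends Haar measure to Haar measure. So $Rf(\xi,\xi\cdot x_0+s)>0$ almost everywhere on $\Omega$, and $\Lambda(m',s)>0$. By Theorem \ref{transfer}, the volume set contains $m'n\Z$. This completes the proof of Theorem \ref{sharp}.

\section{Applications to colorings and finite rings}

In any coloring of $\Z^d$ with $r$ colors, some color class has upper Banach density at least $1/r$. This yields the following lattice form of Graham's theorem.

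\begin{theorem}
Let $d\ge d_0$ and $\epsilon>0$. Every $r$-coloring of $\Z^d$ has a color class $E$ with $k\Z\subset\V(E)$ for some $1\le k\lesssim r^{1+\epsilon}$.
\end{theorem}

The exponent cannot be lowered. If points are colored by their first coordinate modulo $r$, every monochromatic volume is divisible by $r$.

Our bounds also give information over $\Z/q\Z$ which is uniform in $q$. Define $\V(A)\subset\Z/q\Z$, for $A\subset(\Z/q\Z)^d$, by the same determinant. Applying Theorem \ref{sharp} to the preimage of $A$ in $\Z^d$ gives the following.

\begin{theorem}
Let $d\ge d_0$ and $\epsilon>0$. There is $C=C(d,\epsilon)$ such that, for every $q$ and every $A\subset(\Z/q\Z)^d$ with $|A|\ge\delta q^d$, the set $\V(A)$ contains an ideal of index at most $C\delta^{-1-\epsilon}$. In particular, $\V(A)=\Z/q\Z$ if every prime factor of $q$ exceeds $C\delta^{-1-\epsilon}$.
\end{theorem}

The set $\{x:p\mid x_1\}$, for a prime $p\mid q$, shows that the exponent is again optimal. For $3\le d<d_0$, Theorem \ref{poly} gives both statements with $1+\epsilon$ replaced by a constant depending on $d$.

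\begin{thebibliography}{99}

\bibitem{ALWZ21} R. Alweiss, S. Lovett, K. Wu and J. Zhang, \emph{Improved bounds for the sunflower lemma}, Ann. of Math. \textbf{194} (2021), 795--815.

\bibitem{BCF25} M. Bj\"orklund, R. Cullman and A. Fish, \emph{Ehrhart spectra of large subsets of $\Z^r$}, arXiv:2503.02501.

\bibitem{BF24} M. Bj\"orklund and A. Fish, \emph{Simplices in large sets and directional expansion in ergodic actions}, arXiv:2401.03724.

\bibitem{BuF21} K. Bulinski and A. Fish, \emph{Quantitative twisted patterns in positive density subsets}, arXiv:2102.05862.

\bibitem{CS26} R. Cullman and S. Skinner, \emph{Primitive averages, directional expansivity, and quantitative twisted recurrence for ergodic $\Z^d$-actions}, arXiv:2606.13166.

\bibitem{E91} T. Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. \textbf{40} (1991), 53--59.

\bibitem{FS24} A. Fish and S. Skinner, \emph{Quantitative expansivity for ergodic $\Z^d$-actions}, arXiv:2409.18363.

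\bibitem{FKW90} H. Furstenberg, Y. Katznelson and B. Weiss, \emph{Ergodic theory and configurations in sets of positive density}, in Mathematics of Ramsey Theory, Springer, 1990, 184--198.

\bibitem{G80} R. L. Graham, \emph{On partitions of $\mathbb E^n$}, J. Combin. Theory Ser. A \textbf{28} (1980), 89--97.

\bibitem{GIM11} A. Greenleaf, A. Iosevich and M. Mourgoglou, \emph{On volumes determined by subsets of Euclidean space}, arXiv:1110.6790.

\bibitem{M08} \'A. Magyar, \emph{On distance sets of large sets of integer points}, Israel J. Math. \textbf{164} (2008), 251--263.

\bibitem{V09} L. A. Vinh, \emph{On the volume set of point sets in vector spaces over finite fields}, arXiv:0903.2510.

\end{thebibliography}

\end{document}
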